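\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\title{\Large\bfseries Derivation of the incompressible Schr\"odinger flow from the dilute spinor Bose gas and weak-strong uniqueness}
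\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a dilute gas of bosons with several internal states and a spin-independent repulsive interaction, hard spheres included. The coupling constant is allowed to diverge like a small power of the particle number. We prove that Bose--Einstein condensation persists on the time scale of spin waves and that the order parameter follows the incompressible Schr\"odinger flow as long as this flow is smooth. For two internal states, the limit system couples the incompressible Euler equations to the Landau--Lifshitz equation through the Mermin--Ho relation. We also obtain the optimal rate of convergence from the Gross--Pitaevskii system, and we construct global weak solutions of the limit system which have the weak-strong uniqueness property. The convergence and uniqueness results rest on one relative energy for the nonconvex unit-length constraint.
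\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Hydrodynamic equations are expected to emerge from microscopic dynamics about which little is known beyond the conservation laws. The relative energy method is suited to this situation, since it asks for regularity of only one of the two evolutions that are compared. It was used by Dafermos~\cite{dafermos} for the uniqueness of smooth solutions to conservation laws, by Yau~\cite{yau} for interacting particle systems, and by Brenier~\cite{brenier} for singular limits. Its classical form relies on convexity. In this article, we apply it to a quantum fluid whose limiting state space is not convex.

A Bose--Einstein condensate with a scalar order parameter is irrotational wherever its density is positive. This changes if the atoms have internal states. The condensate then carries a spin texture, and the texture generates a continuous distribution of vorticity. The relation between the two was found by Mermin and Ho~\cite{merminho} for superfluid helium-3. Lamacraft~\cite{lamacraft} argued formally that a ferromagnetic condensate is incompressible at long wavelengths and that its spin obeys a Landau--Lifshitz equation, transported by the velocity which the spin itself induces. The system for spin $1/2$ was later proposed by Chern, Kn\"oppel, Pinkall, Schr\"oder and Wei{\ss}mann~\cite{smoke} as a model for the simulation of vortical flows. They named it \textit{incompressible Schr\"odinger flow}.

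The analysis of this system is recent. Huang and Zhao~\cite{huangzhao} prove global regularity for small localized data in three dimensions, and Kim~\cite{kim} proves local well-posedness in two dimensions. Chen, Wang and Wang~\cite{cww} construct weak and regular solutions to the spin equation with a given velocity. To our knowledge, the coupled system has not been derived rigorously, either from the many-body problem or from the Gross--Pitaevskii system, and no global solutions are known for general large data.

For the many-body problem, the relevant parameter is $g=Na$, where $N$ is the number of particles and $a$ is the scattering length in units of the size of the container. For fixed $g$, the Gross--Pitaevskii equation is derived by Erd\H{o}s, Schlein and Yau~\cite{esy}. Rates are given in~\cite{bos,brennecke}, and the two-component case is treated by Michelangeli and Olgiati~\cite{olgiati}. Incompressibility requires the \textit{Thomas--Fermi regime} $g\to\infty$. Since the Gronwall constants in these works grow with $g$, they give no information when $g$ is a power of $N$. Diverging couplings with softer, mean-field type potentials are considered by Dimonte and Giacomelli~\cite{dimonte}. Euler equations are obtained from many-body dynamics by modulated energies in~\cite{golsepaul,rosenzweig,cswz}. These last works concern spinless particles with vanishing Planck constant, and they use the local momentum balance and hence estimates for the stress of the interaction.

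Our aim is to derive the incompressible Schr\"odinger flow directly from the $N$-body Schr\"odinger equation. The main result, Theorem~\ref{thm:main}, does so for $1\ll g\ll N^{4/57}$ and every nonnegative radial interaction of finite range. Theorem~\ref{thm:gp} gives the optimal rate for the limit from the Gross--Pitaevskii system in any dimension. It also gives weak-strong uniqueness for the limit system, in a class of weak solutions which exist globally by Theorem~\ref{thm:ex}.

The new ingredient is the construction of the relative energy. We show that a smooth solution is, at each time, the unique and nondegenerate ground state of the constrained energy in a suitable external Zeeman field, up to a constant phase. The relative energy is the energy in this fictitious field. A Zeeman field commutes with every spin-independent interaction. The interaction therefore does not appear in the time derivative of the relative energy, and no local momentum balance is needed. It enters only through static lower bounds on the energy, which is why hard spheres cause no difficulty.

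Several tools are taken from earlier work. In relative energy estimates for unit vector fields, the missing convexity is compensated by propagating a lower-order distance along with the energy, see Dumas and Sueur~\cite{dumas} and Lasarzik~\cite{lasarzik}. The last term in~\eqref{V} below plays this role. We measure condensation as Pickl~\cite{pickl} does. The passage from one particle to $N$ particles follows the localization method of Lewin, Nam and Rougerie~\cite{lnr}. The static bounds are those of Lieb and Yngvason~\cite{ly} and of Lieb and Seiringer~\cite{ls}, in the form given in~\cite{lssy}.

Section~\ref{sec:model} states the models, the solution concepts and the results. Section~\ref{sec:pre} provides balance laws and the results that we quote. The relative energy is constructed in Section~\ref{sec:rel}, and the static estimates for the gas are derived in Section~\ref{sec:gas}. Section~\ref{sec:main} completes the proofs. Smooth solutions are constructed in Appendix~\ref{sec:app}.

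\subsection*{Notation}

We work on $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, and sum over repeated spatial indices. Elements of $\C^n$ are column vectors, and $z^*$ is the conjugate transpose of $z$. The $L^2$ product $\ip\cdot\cdot$ is conjugate linear in its first argument. We put $\|f\|_s=\|(1-\Delta)^{s/2}f\|_{L^2}$ and $\|f\|=\|f\|_0$. Expressions such as $\ip f{Af}$ are understood as quadratic forms. A first-order differential operator with smooth coefficients defines a bounded form on $H^{1/2}$. For scalar or vector-valued $f\in H^1$, we write
\[
j(f)=\im(f^*\nabla f),\qquad P(f)=\int_{\T^d}j(f)\de x,\qquad E(f)=\frac12\|\nabla f\|^2
\]
for the current, the momentum and the kinetic energy. The orthogonal projection onto gradients is $\G=\nabla\Delta^{-1}\di$. It is bounded on $L^r$ for $1<r<\infty$.

When a one-particle operator $A$ or a norm $\|\cdot\|_s$ is applied to $\Psi\in L^2(\T^d;\C^n)^{\otimes N}$, it acts on the first particle. The copy of $A$ acting on the $k$-th particle is $A_k$, and $\wh A=N^{-1}\sum_kA_k$. Thus $\ip\Psi{\wh A\Psi}=\ip\Psi{A\Psi}$ for symmetric $\Psi$. The letters $c,C$ denote positive constants which do not depend on $t$, $\eps$, $g$ or $N$.

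\section{Model and main results}\label{sec:model}

\subsection*{Governing equations}

The incompressible Schr\"odinger flow for $\varphi:[0,T]\times\T^d\to\C^n$ is
\begin{equation}\label{isf}
i\partial_t\varphi=-\tfrac12\Delta\varphi+p\varphi,\qquad|\varphi|=1 .
\end{equation}
The real function $p$ is the pressure. The constraint forces the velocity $v=j(\varphi)$ to be solenoidal, and $P(\varphi)$ is conserved. For $n=2$, let $s=(\varphi^*\sigma_k\varphi)_{k=1}^3\in\mathbb S^2$ be the spin, where $\sigma_k$ are the Pauli matrices. Smooth solutions of~\eqref{isf} satisfy
\begin{subequations}\label{hydro}
\begin{align}
\partial_tv+(v\cdot\nabla)v+\nabla p&=-\tfrac14\di(\nabla s^T\nabla s),\qquad\di v=0,\\
\partial_ts+(v\cdot\nabla)s&=\tfrac12\,s\times\Delta s,\\
\partial_kv_l-\partial_lv_k&=\tfrac12\,s\cdot(\partial_ks\times\partial_ls).
\end{align}
\end{subequations}
The last line is the Mermin--Ho relation. We only use the form~\eqref{isf}.

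The Gross--Pitaevskii system and its energy are
\begin{equation}\label{gp}
i\partial_t\psi=-\tfrac12\Delta\psi+\eps^{-2}(|\psi|^2-1)\psi,\qquad
E_\eps(\psi)=E(\psi)+U_\eps(\psi),\qquad U_\eps(\psi)=\frac{\||\psi|^2-1\|^2}{2\eps^2}.
\end{equation}
We set $U_0(\psi)=0$ if $|\psi|=1$ a.e., and $U_0(\psi)=\infty$ otherwise.

\subsection*{Weak solutions}

For a smooth field $V(t,x)$ of Hermitian $n\times n$ matrices, let $\D V=\partial_tV+i[-\frac12\Delta,V]$. This is a symmetric first-order operator with
\[
\ip f{(\D V)f}=\ip f{\partial_tVf}+\im\ip f{\partial_kV\,\partial_kf}.
\]

\begin{defi}[weak solutions]\label{def:weak}
Let $\eps\ge0$, $\|\psi_0\|=1$ and $E_\eps(\psi_0)<\infty$. A function $\psi\in C([0,\infty);L^2)$ with $\psi(0)=\psi_0$ is a \textit{weak solution at level $\eps$} if
\begin{gather}
E_\eps(\psi(t))\le E_\eps(\psi_0),\qquad P(\psi(t))=P(\psi_0),\label{energyin}\\
\ip\psi{V\psi}\Big|_0^t=\int_0^t\ip\psi{(\D V)\psi}\de\tau\label{balance}
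\end{gather}
for all $t\ge0$ and all smooth Hermitian $V$. For $\eps>0$, we also require that $\psi$ solves~\eqref{gp} in the sense of distributions.
\end{defi}

\begin{rem}\label{rem:weak}
For $\eps=0$, this is a weak form of~\eqref{isf}. Indeed, if $\psi$ is smooth and $z=\partial_t\psi-\frac i2\Delta\psi$, then~\eqref{balance} says that $z\psi^*+\psi z^*=0$, that is, $z=-ip\psi$ with $p$ real. The definition is invariant under $\psi\mapsto e^{i\theta(t)}\psi$, for continuous $\theta$ with $\theta(0)=0$.

For $\eps>0$, weak solutions exist by the usual Fourier--Galerkin approximation, which conserves energy and momentum. In this case,~\eqref{balance} follows from the equation. We have $\psi\in L^\infty(H^1\cap L^4)$ and $\partial_t\psi\in L^\infty(H^{-1}+L^{4/3})$, so $V\psi$ is an admissible test function, and the nonlinearity drops out because $\psi^*V\psi$ is real.
\end{rem}

\subsection*{The dilute Bose gas}

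Here $d=3$. Let $w:[0,\infty)\to[0,\infty]$ be measurable, with compact support and scattering length one. The latter means that the radial solution of $-\Delta f+w(|x|)f=0$ in $\R^3$ with $f\to1$ at infinity equals $1-1/|x|$ for large $|x|$. Hard spheres correspond to $w=\infty$ on $[0,1]$ and $w=0$ elsewhere. On symmetric functions $\Psi\in L^2(\T^3;\C^n)^{\otimes N}$, we consider
\begin{equation}\label{HN}
H_N=-\frac12\sum_{k=1}^N\Delta_k+\sum_{k<l}\frac1{a^2}\,w\Big(\frac{|x_k-x_l|}a\Big),\qquad a=\frac gN ,
\end{equation}
where $|x_k-x_l|$ is the distance on the torus. The operator is defined by its closed quadratic form and acts in the closure of the form domain. Formally, it corresponds to~\eqref{gp} with $\eps^{-2}=4\pi g$. The ground state energy per particle is $2\pi g$ to leading order, and we call
\[
e(\Psi)=N^{-1}\ip\Psi{H_N\Psi}-2\pi g
\]
the \textit{excess energy} of a normalized state. Throughout, we assume $1\le g\le N^{4/57}$ and put
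\begin{equation}\label{delta}
\delta=g^{-1/2}+g^{19/34}N^{-2/51}\le2 .
\end{equation}
Thus $\delta\to0$ precisely when $1\ll g\ll N^{4/57}$.

\subsection*{Strong solutions and main theorems}

\begin{defi}[strong solution]\label{def:strong}
A \textit{strong solution} is a smooth solution $(\varphi,p)$ of~\eqref{isf} on $[0,T]\times\T^d$ with $\int p\de x=0$. We write $\varphi_0=\varphi(0)$ and denote by $Q(t)$ the orthogonal projection in $L^2(\T^d;\C^n)$ onto the complement of $\varphi(t)$.
\end{defi}

By Proposition~\ref{prop:local}, a strong solution exists for some $T>0$ whenever $\varphi_0$ is smooth, $|\varphi_0|=1$ and $\di j(\varphi_0)=0$. The number $\|Q(t)\Psi\|^2$ is the fraction of particles in the state $\Psi$ which do not occupy $\varphi(t)$.

\begin{theorem}\label{thm:main}
Let $d=3$, let $\varphi$ be a strong solution on $[0,T]$, and let $e_*>0$. There are $C$ and $N_0$, depending only on $\varphi$, $T$, $w$ and $e_*$, such that the following holds for $N\ge N_0$ and $1\le g\le N^{4/57}$. If $\Psi_0$ is symmetric and normalized with $e(\Psi_0)\le e_*$, then $\Psi(t)=e^{-itH_N}\Psi_0$ satisfies
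\begin{equation}\label{mainest}
\sup_{0\le t\le T}\|Q(t)\Psi(t)\|_{1/2}^2\le C\Big(\big(e(\Psi_0)-E(\varphi_0)\big)_++\|Q(0)\Psi_0\|+\delta\Big).
\end{equation}
In particular, let $F\ge0$ be a normalized ground state of the spinless gas and let $\Psi_0=F\,\varphi_0^{\otimes N}$ be the pointwise product. Then the left-hand side of~\eqref{mainest} is at most $C\delta$.
\end{theorem}

\begin{rem}
Let $A$ be a symmetric differential operator of order at most one with smooth coefficients. The decomposition $\Psi=\varphi\otimes\Phi+Q\Psi$, where $\|\Phi\|^2=1-\|Q\Psi\|^2$, gives
\begin{equation}\label{obs}
|\ip\Psi{A\Psi}-\ip\varphi{A\varphi}|\le C_A\big(\|Q\Psi\|+\|Q\Psi\|_{1/2}^2\big).
\end{equation}
If the right-hand side of~\eqref{mainest} tends to zero, the gas therefore stays completely condensed, and for $n=2$ its current and spin density converge in the sense of distributions to the solution $(v,s)$ of~\eqref{hydro}.
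\end{rem}

\begin{rem}
The exponent $4/57$ comes from the static estimates of Section~\ref{sec:gas}, and we do not claim that it is sharp. The thermodynamic limit at fixed density and spin-dependent interactions are not covered.
\end{rem}

\begin{theorem}\label{thm:gp}
Let $d\ge2$ and let $\varphi$ be a strong solution on $[0,T]$. There are $\eps_0,C>0$ such that, for $0\le\eps\le\eps_0$, every weak solution $\psi$ at level $\eps$ satisfies
\begin{equation}\label{gpest}
\min_{\theta\in\R}\|\psi(t)-e^{i\theta}\varphi(t)\|_1^2+U_\eps(\psi(t))\le C\big(\|\psi_0-\varphi_0\|_1^2+U_\eps(\psi_0)+\eps^2\big),\qquad0\le t\le T.
\end{equation}
In particular, a weak solution at level $0$ with $\psi_0=\varphi_0$ equals $e^{i\theta(t)}\varphi(t)$ on $[0,T]$.
\end{theorem}

\begin{rem}
The order $\eps^2$ is optimal unless $p\equiv0$. Let $d\le3$ and $\psi_0=\varphi_0$. The smooth solution of~\eqref{gp} satisfies
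\[
\partial_tj_k(\psi)+\partial_l\re(\partial_k\psi^*\partial_l\psi)+\partial_k\frac{|\psi|^4-1}{2\eps^2}=\frac14\partial_k\Delta|\psi|^2 .
\]
If the left-hand side of~\eqref{gpest} were $o(\eps^2)$ uniformly in time, the third term would vanish in the limit. Comparison with the same identity for $\varphi$, in which that term is $\partial_kp$, would give $\nabla p=0$.
\end{rem}

\begin{theorem}\label{thm:ex}
Let $d\ge2$ and $\psi_0\in H^1(\T^d;\C^n)$ with $|\psi_0|=1$ and $\di j(\psi_0)=0$. Then there is a global weak solution at level $0$ with initial value $\psi_0$.
\end{theorem}

The proofs are prepared in the next three sections and completed in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

We begin with the balance laws of the gas and a property of circle-valued maps. Then we state the two results that we take from the literature.

\begin{lemma}\label{lem:balance}
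Let $\Psi_0$ be symmetric, normalized and of finite energy, and let $\Psi(t)=e^{-itH_N}\Psi_0$. Then $e(\Psi)$ and $\ip\Psi{i\nabla\Psi}$ are constant in time, and~\eqref{balance} holds with $\Psi$ in place of $\psi$.
\end{lemma}

\begin{proof}
The energy is conserved by the spectral theorem. The simultaneous translation $S_y$ of all particles commutes with $e^{-itH_N}$, so $\ip\Psi{S_y\Psi}$ is constant. Differentiation at $y=0$ shows that the momentum is conserved. The curve $\Psi$ is continuous in the form domain and $C^1$ in its dual, and $\wh V$ is bounded on the form domain. Hence
\[
\frac{\mathrm d}{\mathrm dt}\ip\Psi{\wh V\Psi}=\ip\Psi{\partial_tV\,\Psi}+2\im\ip{\wh V\Psi}{H_N\Psi}.
\]
The function $\Psi^*\wh V\Psi$ is real, so the interaction does not contribute to the imaginary part. Neither do the kinetic terms in which $V$ is not differentiated. By symmetry, the remaining terms add up to $\im\ip\Psi{\partial_kV\,\partial_k\Psi}$.
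\end{proof}

\begin{lemma}\label{lem:circle}
Let $u\in H^1(\T^d;\C)$ with $|u|=1$. Then $\nabla u=iu\,j(u)$, and $\int\xi\cdot j(u)\de x=0$ for every solenoidal $\xi\in L^2$ with mean zero.
\end{lemma}

\begin{proof}
The first claim follows from $\re(\bar u\nabla u)=0$. By density, $\partial_kj_l(u)-\partial_lj_k(u)=2\im(\partial_k\bar u\,\partial_lu)$ holds for all $u\in H^1$. The right-hand side vanishes by the first claim. Thus $j(u)$ is the sum of a constant and a gradient.
\end{proof}

For the spinless gas, $n=1$, we use the following bounds. They are Theorem~2.2, Theorem~2.4 and Lemma~5.2 of~\cite{lssy}, with $\mu=1/2$ in the notation used there.

\begin{proposition}\label{prop:ly}
Consider $k$ spinless bosons in a cube of side $\ell$, with the kinetic energy and interaction of~\eqref{HN} and any $a>0$. Let $\varrho=k/\ell^3$ and $Y=4\pi\varrho a^3/3$. There is $C$, depending only on $w$, such that the following holds if $Y\le1/C$ and $\ell/a\ge CY^{-6/17}$.
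\begin{enumerate}
\item[(i)] The periodic ground state energy is at most $2\pi\varrho ak\,(1+CY^{1/3})$.
\item[(ii)] The Neumann ground state energy is at least $2\pi\varrho ak\,(1-CY^{1/17})$.
\item[(iii)] Let $\Omega=\{(x_1,\dots,x_k):\min_{l\ge2}|x_1-x_l|\ge aY^{-5/17}\}$. The energy of every symmetric, normalized, periodic function $F$ is at least
\[
k\,(1-CY^{1/17})\Big(2\pi\varrho a+\frac12\int_\Omega|\nabla_1F|^2\Big).
\]
\end{enumerate}
\end{proposition}

The second result is the finite-dimensional quantum de Finetti theorem of Christandl, K\"onig, Mitchison and Renner~\cite{ckmr}, see also~\cite{lnr}.

\begin{proposition}\label{prop:definetti}
Let $\gamma^{(2)}$ be the two-particle density matrix, with trace one, of a state on the symmetric tensor power $\mathrm{Sym}^k(\C^r)$, $k\ge2$. There is a probability measure $\nu$ on the unit sphere of $\C^r$ such that
\[
\tr\Big|\gamma^{(2)}-\int|f\otimes f\rangle\langle f\otimes f|\,\nu(\mathrm df)\Big|\le\frac{8r}k .
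\]
\end{proposition}

\section{Relative energy}\label{sec:rel}

Fix a strong solution $(\varphi,p)$. Let $v=j(\varphi)$, and let $\bar v=P(\varphi)$ be its mean, which is constant in time. We set
\[
K=-\tfrac12\Delta+i\bar v\cdot\nabla,\qquad h=K\varphi,
\]
so that $\ip f{Kf}=E(f)-\bar v\cdot P(f)$. Since $|\varphi|=1$ and $\di v=0$, the function $\varphi^*h=\frac12|\nabla\varphi|^2-\bar v\cdot v$ is real. Therefore, for every integer $m\ge0$, the matrix field
\begin{equation}\label{V}
V_m=-h\varphi^*-\varphi h^*+(\varphi^*h)\varphi\varphi^*+m\,(I-\varphi\varphi^*)
\end{equation}
is Hermitian and satisfies $V_m\varphi=-h$. The operator $L_m(t)=K+V_m(t)$ thus annihilates $\varphi(t)$. For scalar $u\in H^1$, the product rule gives $L_0(u\varphi)=\varphi\,Ku-\partial_ku\,\partial_k\varphi$. Using $\varphi^*\nabla\varphi=iv$ and $\di v=0$, we find
\begin{equation}\label{scalar}
\ip{u\varphi}{L_0(u\varphi)}=E(u)+\int_{\T^d}(v-\bar v)\cdot j(u)\de x .
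\end{equation}
This form need not be nonnegative when $v$ is large, and increasing $m$ does not change it. Positivity is restored by the constraint on the density, of which finitely many Fourier modes suffice. Let $\mathcal X_m$ be the set of functions $\cos(2\pi k\cdot x)$ and $\sin(2\pi k\cdot x)$ with $k\in\mathbb Z^d$, $0<|k|\le m$, and put
\[
D_m(f)=m\sum_{\chi\in\mathcal X_m}\ip f{\chi f}^2 .
\]

\begin{proposition}\label{prop:coercive}
There are $m\ge1$ and $c_0>0$ such that
\begin{equation}\label{coercive}
\ip f{L_m(t)f}+D_m(f)\ge c_0\|Q(t)f\|_1^2
\end{equation}
for all $t\in[0,T]$ and all $f\in H^1(\T^d;\C^n)$ with $\|f\|=1$.
\end{proposition}

\begin{proof}
Uniformly in $t$, we have
\begin{equation}\label{garding}
\ip f{L_0f}\ge\tfrac14\|f\|_1^2-C\|f\|^2 .
\end{equation}
Since $L_m\varphi=0$, the left-hand side of~\eqref{coercive} is at least $\frac14\|Qf\|_1^2-C\|Qf\|^2$. By taking a convex combination, it suffices to prove~\eqref{coercive} for some $m$ with right-hand side $m^{-1}\|Qf\|^2$. Suppose that this fails for every $m$. Then there are $t_m$ and normalized $f_m$ such that, with $\varphi_m=\varphi(t_m)$ and $\tau_m=\|Q(t_m)f_m\|$,
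\begin{equation}\label{contra}
\ip{f_m}{L_0(t_m)f_m}+m\|(I-\varphi_m\varphi_m^*)f_m\|^2+D_m(f_m)<\frac{\tau_m^2}m .
\end{equation}
Here $\tau_m>0$, since the left-hand side vanishes on multiples of $\varphi_m$. We pass to subsequences without relabeling, assume $t_m\to t$, and write $\varphi=\varphi(t)$.

\textit{Step 1: $\tau_m\to0$.} By~\eqref{garding} and~\eqref{contra}, the sequence $f_m$ is bounded in $H^1$, and the second and third terms in~\eqref{contra} are bounded. Let $f_m\to f$ weakly in $H^1$ and strongly in $L^2$. The bound on the second term gives $f=u\varphi$ with $u=\varphi^*f\in H^1$. The bound on the third shows that the Fourier coefficients of $|f|^2$ with nonzero index vanish, so $|u|=1$. Weak lower semicontinuity, \eqref{scalar} and Lemma~\ref{lem:circle} yield
\[
E(u)=\ip f{L_0(t)f}\le0 .
\]
Hence $u$ is constant and $\tau_m\to0$.

\textit{Step 2: linearization.} After a change of phase, we can write
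\[
f_m=\alpha_m\varphi_m+\tau_mr_m,\qquad\alpha_m=(1-\tau_m^2)^{1/2},\qquad\|r_m\|=1,\qquad\ip{\varphi_m}{r_m}=0.
\]
Dividing~\eqref{contra} by $\tau_m^2$ gives
\[
\ip{r_m}{L_0(t_m)r_m}+m\|(I-\varphi_m\varphi_m^*)r_m\|^2+\tau_m^{-2}D_m(f_m)<\frac1m .
\]
As in Step~1, $r_m\to z\varphi$ weakly in $H^1$ and strongly in $L^2$, where $z$ is scalar and
\[
\|z\|=1,\qquad\int z\de x=0,\qquad\ip{z\varphi}{L_0(t)(z\varphi)}\le0 .
\]
Moreover, $\tau_m^{-2}D_m(f_m)$ is bounded. For each fixed $\chi\in\bigcup_l\mathcal X_l$, it follows that
\[
0=\lim_{m\to\infty}\frac{\ip{f_m}{\chi f_m}}{\tau_m}
=\lim_{m\to\infty}\Big(2\alpha_m\int\chi\re(\varphi_m^*r_m)\de x+\tau_m\ip{r_m}{\chi r_m}\Big)=2\int\chi\re z\de x .
\]
Thus $z$ is purely imaginary, and $j(z)=0$. Now~\eqref{scalar} gives $E(z)\le0$. So $z$ is a constant with mean zero, which contradicts $\|z\|=1$.
\end{proof}

From now on, $m$ is fixed as in Proposition~\ref{prop:coercive}, and we write $V$, $L$, $D$ and $\mathcal X$ without index. The \textit{relative energies} of a weak solution $\psi$ and of a state $\Psi$ of the gas are
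\begin{align}
\E(t)&=\ip\psi{L\psi}+U_\eps(\psi)=E_\eps(\psi)-\bar v\cdot P(\psi)+\ip\psi{V\psi},\label{relE}\\
\E_N(t)&=e(\Psi)+\ip\Psi{A\Psi},\qquad A=V+i\bar v\cdot\nabla .\label{relEN}
\end{align}
Their evolution is governed by the following identity.

\begin{lemma}\label{lem:R}
Let $q=\partial_tp+\bar v\cdot\nabla p$ and $R=\D(V-p)+q$. Then $q$ has mean zero and
\[
|\ip f{R(t)f}|\le C\|Q(t)f\|_{1/2}^2\qquad\text{for all }f\in H^1\text{ and }t\in[0,T].
\]
\end{lemma}

\begin{proof}
The first claim follows from $\int p\de x=0$. Let $H=-\frac12\Delta+p$. Since $K$ commutes with $\Delta$ and $p$ commutes with $V$,
\[
\partial_tL+i[H,L]=\partial_tV+i[-\tfrac12\Delta,V]+i[p,K]=\partial_tV+i[-\tfrac12\Delta,V-p]+\bar v\cdot\nabla p=R .
\]
With $L\varphi=0$ and $\partial_t\varphi=-iH\varphi$, we get $R\varphi=(\partial_tL)\varphi+L\partial_t\varphi=\partial_t(L\varphi)=0$. As $R$ is symmetric, $\ip f{Rf}=\ip{Qf}{RQf}$. The estimate follows because $R$ has order one and smooth coefficients.
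\end{proof}

Inequality~\eqref{coercive} is not quadratic in $f$, so it does not apply directly to correlated states. We split it into a quadratic part and a part which involves only bounded operators and can be transferred to $N$ particles.

\begin{proposition}\label{prop:many}
There are self-adjoint operators $B(t)$ on $L^2(\T^d;\C^n)$, bounded uniformly in $t$, such that
\begin{equation}\label{LB}
\ip f{Lf}\ge c\|Qf\|_1^2+\ip f{Bf}\qquad\text{for all }f\in H^1,
\end{equation}
and such that every symmetric normalized $N$-particle function $\Psi$ satisfies
\begin{equation}\label{BN}
\ip\Psi{B\Psi}+2m\sum_{\chi\in\mathcal X}\|\wh\chi\Psi\|^2\ge-\frac CN .
\end{equation}
\end{proposition}

\begin{proof}
Let $L'$ be the operator with the form $\ip f{Lf}-c\|Qf\|_1^2$. By~\eqref{garding}, we can choose $0<c\le c_0$ so small that $L'\ge-\frac18\Delta-C_0$ for some $C_0>0$ and all $t$. By~\eqref{coercive},
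\begin{equation}\label{Lprime}
\ip f{L'f}+D(f)\ge0\qquad\text{if }\|f\|=1 .
\end{equation}
Let $J$ be the number of elements of $\mathcal X$ and $\lambda=C_0+8mJ$. Let $\Pi$ be the spectral projection of $L'$ for $(-\infty,\lambda]$ and $\Pi^\perp=1-\Pi$. By the min-max principle, the rank of $\Pi$ is bounded uniformly in $t$. We define $B=L'\Pi+\lambda\Pi^\perp$. Then $\|B\|\le\lambda$ and $B\le L'$, which is~\eqref{LB}.

Let $\beta=\|\Pi^\perp\Psi\|^2$. For $\chi\in\mathcal X$, we have $\chi-\Pi\chi\Pi=X+Z^*$ with $X=\chi\Pi^\perp$ and $Z=\Pi\chi\Pi^\perp$. By symmetry and the triangle inequality, $\|\wh X\Psi\|^2\le\beta$ and $\|\wh Z\Psi\|^2\le\beta$. Since $[\wh Z,\wh Z^*]=N^{-2}\sum_k[Z_k,Z_k^*]\le1/N$, we also have $\|\wh Z^*\Psi\|^2\le\beta+1/N$. Consequently,
\[
\|\wh{\Pi\chi\Pi}\,\Psi\|^2\le2\|\wh\chi\Psi\|^2+8\beta+\frac4N .
\]
By the choice of $\lambda$, the left-hand side of~\eqref{BN} is therefore at least
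\begin{equation}\label{Gop}
\ip\Psi{W\Psi}+C_0\beta-\frac{4mJ}N,\qquad W=\wh{L'\Pi}+m\sum_{\chi\in\mathcal X}\big(\wh{\Pi\chi\Pi}\big)^2 .
\end{equation}

The symmetric $N$-particle space is the orthogonal sum over $0\le k\le N$ of the spaces
\[
\mathrm{Sym}^k(\ran\Pi)\otimes\mathrm{Sym}^{N-k}(\ran\Pi^\perp).
\]
On the $k$-th summand, $\wh{\Pi^\perp}=1-y$ with $y=k/N$, and $W$ acts on the first factor only. If $k\le1$, then $W\ge-C_0/N$. If $k\ge2$, consider a state on the first factor with density matrices $\gamma^{(1)}$ and $\gamma^{(2)}$. Dropping the nonnegative diagonal terms of the squares and using Proposition~\ref{prop:definetti}, we bound the expectation of $W$ from below by
\[
y\tr(L'\gamma^{(1)})+\frac{k(k-1)}{N^2}\,m\sum_{\chi\in\mathcal X}\tr\big((\chi\otimes\chi)\gamma^{(2)}\big)
\ge\int\big(y\ip f{L'f}+y^2D(f)\big)\nu(\mathrm df)-\frac CN .
\]
By~\eqref{Lprime}, the integrand is at least $y(1-y)\ip f{L'f}\ge-C_0(1-y)$. Thus $W\ge-C_0\wh{\Pi^\perp}-C/N$ on every summand. Inserting this into~\eqref{Gop} proves~\eqref{BN}.
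\end{proof}

\section{Energy estimates for the Bose gas}\label{sec:gas}

In this section, $n\ge1$, $N$ is large, and $\Psi$ is symmetric and normalized with $e(\Psi)\le e_*$. We put $Y=4\pi Na^3/3=4\pi g^3/(3N^2)$. Then $Y\to0$ as $N\to\infty$, and
\begin{equation}\label{Ybounds}
gY^{1/3}\le gY^{1/17}\le gY^{2/51}\le C\delta^2,\qquad Y^{-6/17}\le N^{12/17},\qquad\frac{g^{-1/2}}a\ge N^{17/19}.
\end{equation}
Hence Proposition~\ref{prop:ly} applies to all cubes of side at least $g^{-1/2}/3$ with density between $N/4$ and $8N$. The pointwise norm $|\Psi|$ is a symmetric scalar function. It has the same interaction energy as $\Psi$, and $|\nabla|\Psi||\le|\nabla\Psi|$.

Because of short-range correlations, the kinetic energy per particle can be of order $g$. The first lemma shows that the excess energy still bounds the kinetic energy of a function close to $\Psi$. It is a variant of the argument of Lieb and Seiringer~\cite{ls}.

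\begin{lemma}\label{lem:split}
There is a decomposition $\Psi=\Psi'+\Psi''$ into functions, not necessarily symmetric, with
\[
\tfrac12\|\nabla\Psi'\|^2\le e(\Psi)+C\delta^2,\qquad\|\Psi''\|_{1/2}\le C\delta .
\]
In particular, $\|\Psi'\|_1\le C$.
\end{lemma}

\begin{proof}
Since $w\ge0$, we have $\|\nabla\Psi\|^2\le Cg$. Proposition~\ref{prop:ly}\,(iii), applied to $|\Psi|$, gives
\begin{align*}
2\pi g+e(\Psi)&=\frac1N\ip{|\Psi|}{H_N|\Psi|}+\frac12\int\big(|\nabla\Psi|^2-|\nabla|\Psi||^2\big)\\
&\ge(1-CY^{1/17})\Big(2\pi g+\frac12\int_\Omega|\nabla\Psi|^2\Big).
\end{align*}
By~\eqref{Ybounds}, it follows that $\frac12\|1_\Omega\nabla\Psi\|^2\le e(\Psi)+C\delta^2$. We define
\[
\Psi''=\Delta^{-1}\di(1_{\Omega^c}\nabla\Psi),\qquad\Psi'=\Psi-\Psi'',
\]
where all operators act on $x_1$. Then $\nabla\Psi'=\G(1_\Omega\nabla\Psi)$, which proves the first bound.

For fixed $x_2,\dots,x_N$, the section of $\Omega^c$ has measure at most $\frac{4\pi}3Na^3Y^{-15/17}=Y^{2/17}$. The embedding $L^{3/2}(\T^3)\subset H^{-1/2}(\T^3)$ holds for vector-valued functions with a constant independent of the number of components, by Minkowski's inequality. With H\"older's inequality, we obtain
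\[
\|\Psi''\|_{H^{1/2}_{x_1}}^2\le C\|1_{\Omega^c}\nabla\Psi\|_{L^{3/2}_{x_1}}^2\le CY^{2/51}\|\nabla\Psi\|_{L^2_{x_1}}^2 .
\]
Integration over the other variables and~\eqref{Ybounds} give the second bound.
\end{proof}

The second lemma expresses the incompressibility of the gas.

\begin{lemma}\label{lem:density}
For every real $\chi\in C^1(\T^3)$ with mean zero, $\|\wh\chi\Psi\|\le Cg^{-1/2}\|\chi\|_{C^1}$.
\end{lemma}

\begin{proof}
We divide the torus into $b^3$ cubes of side $1/b$, where $b=\lceil2\sqrt g\,\rceil$. Within each cube, the distance on the torus is the Euclidean one. Let $\bar N=N/b^3$, let $E^{\rm Neu}(k)$ be the Neumann ground state energy of $k$ spinless particles in one cube, and put $y=k/\bar N$. We claim that, with $\eta=CY^{1/17}$,
\begin{equation}\label{cell}
E^{\rm Neu}(k)\ge2\pi g\bar N(1-\eta)\Big(2y-1+\frac12(1-y)_+^2\Big)\qquad\text{for all }k\ge0 .
\end{equation}
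For $y<1/4$, the right-hand side is not positive. For $1/4\le y\le8$, Proposition~\ref{prop:ly}\,(ii) gives the stronger bound $2\pi g\bar N(1-\eta)y^2$. For $y>8$, we write $k$ as a sum of integers in $[k_0,2k_0)\subset[3\bar N,8\bar N]$, where $k_0=\lceil3\bar N\rceil$. Since $w\ge0$, the function $E^{\rm Neu}$ is superadditive, and so $E^{\rm Neu}(k)\ge2\pi g\bar N(1-\eta)\,3y$. This proves~\eqref{cell}.

Let $\bar Ny_l$ be the number of particles in the $l$-th cube, so that $b^{-3}\sum_ly_l=1$. Let $\mathbb E$ denote the expectation with respect to $|\Psi|^2$. We restrict $|\Psi|$ to each product of cubes and drop the interaction between different cubes. By~\eqref{cell},
\[
2\pi g+e_*\ge\frac1N\,\mathbb E\sum_lE^{\rm Neu}(\bar Ny_l)\ge2\pi g(1-\eta)\Big(1+\frac1{2b^3}\,\mathbb E\sum_l(1-y_l)_+^2\Big).
\]
We have $\eta\le C/g$ by~\eqref{Ybounds}, and $\sum_l|y_l-1|=2\sum_l(1-y_l)_+$. The Cauchy--Schwarz inequality thus gives
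\[
\mathbb E\Big(b^{-3}\sum_l|y_l-1|\Big)^2\le\frac Cg .
\]
Replacing $\chi$ by its average on each cube, we see that
\[
|\wh\chi|\le\|\chi\|_{L^\infty}\,b^{-3}\sum_l|y_l-1|+\frac Cb\|\nabla\chi\|_{L^\infty}
\]
pointwise. The assertion follows.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We first treat the Gross--Pitaevskii system and the limit system, where the argument is shortest.

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
Taking the identity matrix in~\eqref{balance} shows that $\|\psi(t)\|=1$. By Parseval's identity, $D(\psi)\le m\||\psi|^2-1\|^2=2m\eps^2U_\eps(\psi)$. For $\eps^2\le1/(4m)$, Proposition~\ref{prop:coercive} and $L\varphi=0$ therefore give
\begin{equation}\label{equiv}
c_0\|Q\psi\|_1^2+\tfrac12U_\eps(\psi)\le\E\le C\|Q\psi\|_1^2+U_\eps(\psi).
\end{equation}
We combine~\eqref{relE} and~\eqref{energyin} with~\eqref{balance} for the field $V-p$. This yields the relative energy inequality
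\[
\big(\E-\ip\psi{p\psi}\big)\Big|_0^t\le\int_0^t\big(\ip\psi{R\psi}-\ip\psi{q\psi}\big)\de\tau .
\]
By Lemma~\ref{lem:R} and~\eqref{equiv}, $|\ip\psi{R\psi}|\le C\E$. Since $p$ and $q$ have mean zero,
\[
|\ip\psi{p\psi}|+|\ip\psi{q\psi}|\le C\||\psi|^2-1\|\le C\eps\,\E^{1/2}\le\tfrac12\E+C\eps^2 .
\]
Gronwall's lemma shows that $\E(t)\le C(\E(0)+\eps^2)$. Finally, $Q(0)\psi_0=Q(0)(\psi_0-\varphi_0)$ and $1-|\ip\varphi\psi|\le\|Q\psi\|$. Hence
\[
\|Q(0)\psi_0\|_1\le C\|\psi_0-\varphi_0\|_1,\qquad\min_\theta\|\psi-e^{i\theta}\varphi\|_1\le C\|Q\psi\|_1,
\]
and~\eqref{gpest} follows from~\eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The excess energy is conserved, so Lemmas~\ref{lem:split} and~\ref{lem:density} apply at every time. Inequalities between one-particle quadratic forms remain valid when they act on the first variable of an arbitrary $N$-particle function. The forms of $A$ and $B$ are bounded on $H^{1/2}$, so replacing $\Psi$ by $\Psi'$ changes them by at most $C\delta$. Since $L=-\frac12\Delta+A$, Lemma~\ref{lem:split} and~\eqref{LB} give
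\[
\E_N\ge\ip{\Psi'}{L\Psi'}-C\delta\ge c\|Q\Psi'\|_1^2+\ip\Psi{B\Psi}-C\delta .
\]
By~\eqref{BN} and Lemma~\ref{lem:density}, $\ip\Psi{B\Psi}\ge-C/g-C/N\ge-C\delta$. Moreover, $\|Q\Psi\|_{1/2}\le\|Q\Psi'\|_1+C\delta$. We conclude that
\begin{equation}\label{lowerN}
\E_N(t)\ge c\|Q(t)\Psi(t)\|_{1/2}^2-C\delta .
\end{equation}

Lemma~\ref{lem:balance}, applied with the field $V-p$, gives
\[
\big(\E_N-\ip\Psi{p\Psi}\big)\Big|_0^t=\int_0^t\big(\ip\Psi{R\Psi}-\ip\Psi{q\Psi}\big)\de\tau .
\]
The terms with $p$ and $q$ are bounded by $C\delta$, by Lemma~\ref{lem:density}. With Lemma~\ref{lem:R} and~\eqref{lowerN}, we arrive at
\begin{equation}\label{gronwallN}
c\|Q(t)\Psi(t)\|_{1/2}^2\le\E_N(0)+C\delta+C\int_0^t\|Q\Psi\|_{1/2}^2\de\tau .
\end{equation}

It remains to estimate $\E_N(0)$. All quantities in this step are evaluated at $t=0$. By interpolation and Lemma~\ref{lem:split},
\[
\|Q\Psi\|_{1/2}^2\le2\|Q\Psi'\|\,\|Q\Psi'\|_1+C\delta^2\le C\big(\|Q\Psi\|+\delta\big).
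\]
From $L\varphi=0$, we get $\ip\varphi{A\varphi}=-E(\varphi)$. Thus~\eqref{obs} yields
\[
\E_N(0)\le e(\Psi_0)-E(\varphi_0)+C\big(\|Q(0)\Psi_0\|+\delta\big).
\]
Gronwall's lemma applied to~\eqref{gronwallN} proves~\eqref{mainest}.

Now let $\Psi_0=F\varphi_0^{\otimes N}$. It is symmetric, and $|\Psi_0|=F$. By Proposition~\ref{prop:ly}\,(i) and~\eqref{Ybounds}, $e(F)\le C\delta^2$. Since $\re(\varphi_0^*\nabla\varphi_0)=0$, we have $|\nabla\Psi_0|^2=|\nabla F|^2+F^2|\nabla\varphi_0(x_1)|^2$. Lemma~\ref{lem:density}, applied to $F$ and $\chi=\frac12|\nabla\varphi_0|^2-E(\varphi_0)$, gives
\[
e(\Psi_0)=e(F)+E(\varphi_0)+\ip F{\chi F}\le E(\varphi_0)+C\delta .
\]
In particular, $e(\Psi_0)$ is bounded independently of $g$ and $N$. Lemma~\ref{lem:split} for $F$ and Poincar\'e's inequality show that
\[
\|Q(0)\Psi_0\|=\Big\|F-\int_{\T^3}F\de x_1\Big\|\le C\|\nabla F'\|+\|F''\|\le C\delta .
\]
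This proves the last assertion.
\end{proof}

For the existence theorem, we let $\eps\to0$ in~\eqref{gp}. Sound waves may prevent the solutions from converging strongly, and we remove them by a change of gauge.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We first observe that a field $f\in H^1$ with $|f|=1$ and $\di j(f)=0$ is determined, up to a constant phase, by the matrix field $ff^*$ and the momentum $P(f)$. Indeed, a second such field has the form $uf$ with $u\in H^1$ and $|u|=1$. The current $j(u)=j(uf)-j(f)$ is solenoidal and has mean zero. By Lemma~\ref{lem:circle}, it vanishes and $u$ is constant.

Let $\psi_\eps$ be weak solutions at level $\eps>0$ with initial value $\psi_0$, see Remark~\ref{rem:weak}. By~\eqref{energyin}, they are bounded in $H^1\cap L^4$ uniformly in time, and $\||\psi_\eps|^2-1\|\le C\eps$. In particular, $j(\psi_\eps)$ is bounded in $L^\infty(L^{4/3})$. The matrices $\psi_\eps\psi_\eps^*$ are bounded in $L^2$, and by~\eqref{balance} they are equicontinuous in time for the weak topology. Along a sequence $\eps\to0$, they therefore converge weakly in $L^2$, for every $t$, to a weakly continuous limit $M(t)$.

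Fix $t$, and let $f$ be a weak limit point of $\psi_\eps(t)$ in $H^1$. Then
\[
ff^*=M(t),\qquad|f|=1,\qquad P(f)=P(\psi_0),\qquad E(f)\le E(\psi_0).
\]
We set $\theta=\Delta^{-1}\di j(f)\in H^1$ and $\psi(t)=e^{-i\theta}f$. Then $j(\psi(t))=j(f)-\nabla\theta$ is solenoidal, and $E(\psi(t))=E(f)-\frac12\|\nabla\theta\|^2$. Thus~\eqref{energyin} holds. By the first observation, $\psi(t)$ does not depend on the choice of $f$, up to a constant phase. The same observation identifies all weak limit points of $\psi(t')$ as $t'\to t$. Hence $t\mapsto\psi(t)$ is continuous in the projective space of $L^2$. Lifting this path, we may assume that $\psi\in C([0,\infty);L^2)$ and $\psi(0)=\psi_0$.

Let $V$ be any smooth Hermitian field, and define $\xi=\G\big(\tr(M\partial_kV)\big)_{k=1}^d\in L^\infty_{\rm loc}([0,\infty);L^4)$. For $f=e^{i\theta}\psi(t)$ as above, we have $\nabla\theta=\G j(f)$ and therefore
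\[
\ip f{(\D V)f}-\int j(f)\cdot\xi\de x=\ip\psi{(\D V)\psi}.
\]
The right-hand side does not depend on the limit point. Along a subsequence converging to $f$, the functions $\psi_\eps(t)$ converge strongly in $H^{1/2}$ and their currents converge weakly in $L^{4/3}$. Consequently, along the whole sequence,
\begin{equation}\label{limit}
\ip{\psi_\eps}{(\D V)\psi_\eps}-\int j(\psi_\eps)\cdot\xi\de x\longrightarrow\ip\psi{(\D V)\psi}
\end{equation}
for every $t$, with a locally uniform bound. For smooth real $\zeta$, the identity~\eqref{balance} for the field $\zeta I$ gives
\[
\int_0^t\!\!\int j(\psi_\eps)\cdot\nabla\zeta\de x\de\tau=\int\zeta\,(|\psi_\eps|^2-1)\de x\Big|_0^t-\int_0^t\!\!\int\partial_t\zeta\,(|\psi_\eps|^2-1)\de x\de\tau\longrightarrow0 .
\]
By density in $L^1(0,t;L^4)$, the left-hand side still tends to zero with $\xi$ in place of $\nabla\zeta$. We integrate~\eqref{limit} in time and pass to the limit in~\eqref{balance} for $\psi_\eps$. This proves~\eqref{balance} for $\psi$.
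\end{proof}

\appendix
\section{Appendix}\label{sec:app}

We show that the strong solutions used above exist for data of any size.

\begin{proposition}\label{prop:local}
Let $\varphi_0\in C^\infty(\T^d;\C^n)$ with $|\varphi_0|=1$ and $\di j(\varphi_0)=0$. Then there is a strong solution with initial value $\varphi_0$ on some interval $[0,T]$, $T>0$.
\end{proposition}

\begin{proof}
Write $j=j(\varphi)$, $S_{kl}=\re(\partial_k\varphi^*\partial_l\varphi)$ and $Z_k=\im(\partial_l\varphi^*\partial_l\partial_k\varphi)$. For $0<\eta\le1$, we consider
\begin{equation}\label{reg}
\partial_t\varphi=\Big(\eta+\frac i2\Big)\Delta\varphi+\big(\eta|\nabla\varphi|^2-ip\big)\varphi,\qquad
p=-\Delta^{-1}\di\big(\di S+2\eta Z-2\eta|\nabla\varphi|^2j\big).
\end{equation}
Fix an even integer $s_0>d/2+2$. Below, $C_s$ depends only on $s$ and on a bound for $\|\varphi\|_{s_0}$. By Moser's product estimates, for integers $s\ge s_0$,
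\begin{equation}\label{tame}
\|p\|_{s-1}+\|p\varphi\|_{s-1}+\||\nabla\varphi|^2\varphi\|_{s-1}\le C_s\|\varphi\|_s,
\end{equation}
and the nonlinearity is locally Lipschitz from $H^s$ to $H^{s-1}$. Thus the semilinear parabolic problem~\eqref{reg} has a smooth solution, which continues as long as $\|\varphi\|_{s_0}$ stays bounded.

The solution satisfies
\[
\partial_tj=\eta\Delta j-2\eta Z+2\eta|\nabla\varphi|^2j+\tfrac14\nabla\Delta|\varphi|^2-\di S-|\varphi|^2\nabla p .
\]
By the choice of $p$, the functions $\sigma=|\varphi|^2-1$ and $\omega=\di j$ solve the homogeneous linear system
\[
\partial_t\sigma=\eta\Delta\sigma-\omega+2\eta|\nabla\varphi|^2\sigma,\qquad
\partial_t\omega=\eta\Delta\omega+\tfrac14\Delta^2\sigma-\di(\sigma\nabla p).
\]
Gronwall's lemma for $\|\sigma\|^2+\frac14\|\Delta\sigma\|^2+\|\omega\|^2$ shows that $\sigma=\omega=0$.

Let $s=2k\ge s_0$. Then
\[
\frac{\mathrm d}{\mathrm dt}\|\Delta^k\varphi\|^2=-2\eta\|\nabla\Delta^k\varphi\|^2+2\eta\re\ip{\Delta^k\varphi}{\Delta^k(|\nabla\varphi|^2\varphi)}+2\im\ip{\Delta^k\varphi}{\Delta^k(p\varphi)} .
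\]
After one integration by parts, Young's inequality and~\eqref{tame} bound the sum of the first two terms by $C_s\|\varphi\|_s^2$. For the third, we have
\[
\|\Delta^k(p\varphi)-(\Delta^kp)\varphi\|\le C\big(\|p\|_{s-1}\|\nabla\varphi\|_{L^\infty}+\|p\|_{L^\infty}\|\varphi\|_s\big)\le C_s\|\varphi\|_s .
\]
It remains to bound $\int\Gamma\,\Delta^kp\de x$, where $\Gamma=\im(\varphi^*\Delta^k\varphi)$. Since $\im(\varphi^*\Delta\varphi)=\omega=0$,
\[
\Gamma=\im\big(\varphi^*\Delta^k\varphi-\Delta^{k-1}(\varphi^*\Delta\varphi)\big).
\]
This is a sum of products of two derivatives of $\varphi$, each of order at least one and of total order $s$. Hence $\|\Gamma\|_1\le C\|\nabla\varphi\|_{L^\infty}\|\varphi\|_s$, and the integral is at most $\|\Gamma\|_1\|p\|_{s-1}\le C_s\|\varphi\|_s^2$ in modulus.

Altogether, $\frac{\mathrm d}{\mathrm dt}\|\Delta^k\varphi\|^2\le C_s\|\varphi\|_s^2$ uniformly in $\eta$, while $\|\varphi\|=1$. The case $s=s_0$ gives an existence time $T$ independent of $\eta$, and the other cases bound all Sobolev norms on $[0,T]$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $\eta\to0$ to a smooth solution of~\eqref{isf} with $\int p\de x=0$.
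\end{proof}

\addcontentsline{toc}{section}{References}
\small
\begin{thebibliography}{99}

\bibitem{bos} N.~Benedikter, G.~de Oliveira, and B.~Schlein. Quantitative derivation of the Gross--Pitaevskii equation. \textit{Comm. Pure Appl. Math.}, 68, 2015.

\bibitem{brenier} Y.~Brenier. Convergence of the Vlasov--Poisson system to the incompressible Euler equations. \textit{Comm. Partial Differential Equations}, 25, 2000.

\bibitem{brennecke} C.~Brennecke and B.~Schlein. Gross--Pitaevskii dynamics for Bose--Einstein condensates. \textit{Anal. PDE}, 12, 2019.

\bibitem{cww} B.~Chen, G.~Wang, and Y.~Wang. Existence of weak solutions and regular solutions to the incompressible Schr\"odinger flow. arXiv:2604.07696, 2026.

\bibitem{cswz} X.~Chen, S.~Shen, J.~Wu, and Z.~Zhang. The derivation of the compressible Euler equation from quantum many-body dynamics. \textit{Peking Math. J.}, 7, 2024.

\bibitem{smoke} A.~Chern, F.~Kn\"oppel, U.~Pinkall, P.~Schr\"oder, and S.~Wei{\ss}mann. Schr\"odinger's smoke. \textit{ACM Trans. Graph.}, 35, 2016.

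\bibitem{ckmr} M.~Christandl, R.~K\"onig, G.~Mitchison, and R.~Renner. One-and-a-half quantum de Finetti theorems. \textit{Comm. Math. Phys.}, 273, 2007.

\bibitem{dafermos} C.~M. Dafermos. The second law of thermodynamics and stability. \textit{Arch. Rational Mech. Anal.}, 70, 1979.

\bibitem{dimonte} D.~Dimonte and E.~L. Giacomelli. On Bose--Einstein condensates in the Thomas--Fermi regime. \textit{Math. Phys. Anal. Geom.}, 25, 2022.

\bibitem{dumas} E.~Dumas and F.~Sueur. On the weak solutions to the Maxwell--Landau--Lifshitz equations and to the Hall-magneto-hydrodynamic equations. \textit{Comm. Math. Phys.}, 330, 2014.

\bibitem{esy} L.~Erd\H{o}s, B.~Schlein, and H.-T. Yau. Derivation of the Gross--Pitaevskii equation for the dynamics of Bose--Einstein condensate. \textit{Ann. of Math.}, 172, 2010.

\bibitem{golsepaul} F.~Golse and T.~Paul. Mean-field and classical limit for the $N$-body quantum dynamics with Coulomb interaction. \textit{Comm. Pure Appl. Math.}, 75, 2022.

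\bibitem{huangzhao} J.~Huang and L.~Zhao. Asymptotic behaviors of incompressible Schr\"odinger flow for small data in three dimensions. arXiv:2105.00390, 2021.

\bibitem{kim} J.~Kim. Local well-posedness of the two-dimensional incompressible Schr\"odinger flow. arXiv:2610.24933, 2026.

\bibitem{lamacraft} A.~Lamacraft. Long-wavelength spin dynamics of ferromagnetic condensates. \textit{Phys. Rev. A}, 77:063622, 2008.

\bibitem{lasarzik} R.~Lasarzik. Weak-strong uniqueness for measure-valued solutions to the Ericksen--Leslie model equipped with the Oseen--Frank free energy. \textit{J. Math. Anal. Appl.}, 470, 2019.

\bibitem{lnr} M.~Lewin, P.~T. Nam, and N.~Rougerie. The mean-field approximation and the non-linear Schr\"odinger functional for trapped Bose gases. \textit{Trans. Amer. Math. Soc.}, 368, 2016.

\bibitem{ls} E.~H. Lieb and R.~Seiringer. Proof of Bose--Einstein condensation for dilute trapped gases. \textit{Phys. Rev. Lett.}, 88:170409, 2002.

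\bibitem{lssy} E.~H. Lieb, R.~Seiringer, J.~P. Solovej, and J.~Yngvason. \textit{The Mathematics of the Bose Gas and its Condensation}. Oberwolfach Seminars 34, Birkh\"auser, 2005.

\bibitem{ly} E.~H. Lieb and J.~Yngvason. Ground state energy of the low density Bose gas. \textit{Phys. Rev. Lett.}, 80, 1998.

\bibitem{merminho} N.~D. Mermin and T.-L. Ho. Circulation and angular momentum in the A phase of superfluid helium-3. \textit{Phys. Rev. Lett.}, 36, 1976.

\bibitem{olgiati} A.~Michelangeli and A.~Olgiati. Gross--Pitaevskii non-linear dynamics for pseudo-spinor condensates. \textit{J. Nonlinear Math. Phys.}, 24, 2017.

\bibitem{pickl} P.~Pickl. A simple derivation of mean field limits for quantum systems. \textit{Lett. Math. Phys.}, 97, 2011.

\bibitem{rosenzweig} M.~Rosenzweig. From quantum many-body systems to ideal fluids. arXiv:2110.04195, 2021.

\bibitem{yau} H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \textit{Lett. Math. Phys.}, 22, 1991.

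\end{thebibliography}
\end{document}
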